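\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\tikzset{noeud/.style={circle,inner sep=2,line width=1pt,draw=black,fill=white}}
\newcommand{\game}[1]{\langle #1\rangle}

\title{The 1/2-conjecture for the domination game\\ fails for minimum degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the domination game, Dominator and Staller alternately select vertices of a graph until it is dominated, the former trying to shorten the play and the latter to lengthen it. Bujt\'as, Ir\v si\v c and Klav\v zar conjectured that $\lceil n/2\rceil$ moves always suffice on a graph of order $n$ and minimum degree at least two. We disprove this conjecture. We first show that every position has a dyadic value that is additive over disjoint unions. This value gives a lower bound on the length of the game in all graphs, and the exact length in forests. It is then used to build graphs of minimum degree two on which the game lasts at least $10n/19$ moves, and connected ones on which it lasts at least $13n/25$ moves. Finally, we prove that the conjectured bound does hold for connected graphs of minimum degree at least four.
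\end{abstract}

\medskip\noindent
{\bf AMS Subj.\ Class:} 05C57, 05C69, 91A43, 91A46

\section{Introduction}

Over the last fifteen years, dominating sets have given rise to a rich family of two-player games. The standard one is the {\em domination game} of Bre\v sar, Klav\v zar and Rall \cite{BKR}. Two players, {\em Dominator} and {\em Staller}, take turns selecting a vertex of a graph $G$, and each selected vertex must dominate a vertex that was not dominated before. The game stops when $G$ is dominated. Dominator wants it to be short and Staller wants it to be long. The number of moves under optimal play is the {\em game domination number} $\gamma_g(G)$ if he starts, and is denoted $\gamma'_g(G)$ if she starts. Duch\^ene, Gledel, Parreau and Renault \cite{DGPR} later defined a Maker-Breaker version, where only the vertices of Dominator dominate, and proposed to compare the number of moves he needs in that version with $\gamma_g(G)$ (see also \cite{GIK}). \\

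When Dominator wins the Maker-Breaker version on $n$ vertices, he does so within $\lceil n/2\rceil$ moves, since he gets no more vertices than that. In the standard game, this same threshold is the subject of two conjectures. Without isolated vertices, the optimal general bound is $3n/5$. It was conjectured by Kinnersley, West and Zamani \cite{KWZ} and proved by Versteegen \cite{V}. Rall conjectured that $\gamma_g(G)\leq\lceil n/2\rceil$ if $G$ has a Hamiltonian path. Bujt\'as, Ir\v si\v c and Klav\v zar \cite{BIK} conjectured the same bound for all graphs of minimum degree $\delta\geq 2$, supported it by computer experiments, and proved it for claw-free cubic graphs. For $\delta\geq2$, Portier and Versteegen \cite{PV} obtained the bound $(10n+1)/17$. For larger degrees, Bujt\'as \cite{B} proved the bounds $0.5574n$ for $\delta=3$, $0.5139n$ for $\delta=4$ and $0.4803n$ for $\delta\geq5$. \\

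Lower bounds on large graphs are delicate, because the game does not simply add up over disjoint unions. Dorbec, Ko\v smrlj and Renault \cite{DKR} bounded the length of the game on a union in terms of $\gamma_g$ and $\gamma'_g$ on its two parts, but these numbers do not determine it. One is thus led to two questions:

\begin{itemize}
\item Is there an additive invariant that controls the length of the game?
\item For which minimum degrees does $\gamma_g(G)\leq\lceil n/2\rceil$ hold?
\end{itemize}

Both are addressed here. After the definitions of Section 2, such an invariant is built in Section 3. In Section 4, we use it to disprove the conjecture of Bujt\'as, Ir\v si\v c and Klav\v zar, by a margin that is linear in $n$, even for connected planar graphs. In Section 5, the bound is proved for connected graphs with $\delta\geq4$. For connected graphs, the second question thus remains open only for $\delta=3$. Rall's conjecture is not settled by our results.

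\section{Preliminaries}

Let $G=(V,E)$ be a graph. A {\em position} is a set $W\subseteq V$, whose elements are the vertices that remain to be dominated. They are called {\em white}, and the others are {\em dominated}. For $x\in V$, let $W_x=W\setminus N[x]$. The vertex $x$ is {\em legal} if $W_x\neq W$, and $W_x$ is then an {\em option} of $W$. The number of remaining moves is denoted $\gamma(W)$ if Dominator plays next and $\gamma'(W)$ if Staller does. Both are $0$ if $W=\emptyset$, and otherwise
$$\gamma(W)=1+\min_{x\text{ legal}}\gamma'(W_x),\qquad \gamma'(W)=1+\max_{x\text{ legal}}\gamma(W_x).$$
In particular, $\gamma_g(G)=\gamma(V)$ and $\gamma'_g(G)=\gamma'(V)$.

\begin{definition}
Two positions are {\em separated} if no closed neighborhood meets both of them.
\end{definition}

We need some classical facts on short partizan games, for which we refer to \cite[Chapter II]{Siegel}. Such a game is written $g=\{g^L\mid g^R\}$, where $g^L$ and $g^R$ range over its Left and Right options. Up to equality, games form a partially ordered abelian group for the sum $g+h=\{g^L+h,\,g+h^L\mid g^R+h,\,g+h^R\}$, and an option can always be replaced by an equal game. In addition:

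\begin{itemize}
\item[(C1)] $g\leq h$ if and only if there is no $g^L$ with $h\leq g^L$ and no $h^R$ with $h^R\leq g$.
\item[(C2)] The dyadic rationals form an ordered subgroup, whose elements are called {\em numbers}. We have $0=\{\ \mid\ \}$ and, for any integer $k\geq0$, $k+1=\{k\mid\ \}$, $k+\frac12=\{k\mid k+1\}$ and $k+\frac14=\{k\mid k+\frac12\}$.
\item[(C3)] If all the options of $g$ are numbers and each Left option is smaller than each Right option, then $g$ is equal to the {\em simplest} number strictly between them. This is the integer of least absolute value in the interval if there is one, and the number of least denominator otherwise.
\end{itemize}

\section{Value of a position}

With each position $W$ we associate the partizan game
$$\game{W}=\big\{\,\game{W_x}\ \big|\ \game{W_x}+2\,\big\},$$
where $x$ ranges over the legal vertices. Thus $\game{\emptyset}=0$. Here Left is Staller and Right is Dominator. Each move scores one point for Left, and its author pays a tax of one point. This is the idea of {\em chilling}, used by Berlekamp and Wolfe \cite{BW} for Go endgames. In our case, it always produces a number.

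\begin{theorem}\label{thm:value}
For any position $W$ of any graph, $\game{W}$ is equal to a nonnegative number $v(W)$, called the {\em value} of $W$. Moreover:
\begin{itemize}
\item[(i)] if $W\neq\emptyset$, then $v(W)$ is the simplest number that satisfies $v(W_x)<v(W)<v(W_x)+2$ for every legal $x$;
\item[(ii)] if $U\subseteq W$, then $v(U)\leq v(W)$;
\item[(iii)] if $W$ is the union of two separated positions $U$ and $U'$, then $v(W)=v(U)+v(U')$.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $|W|$, the case $W=\emptyset$ being clear. For a smaller position $U$, the inequality $v(U)<v(U_x)+2$ holds for every vertex $x$: it follows from (i) if $x$ is legal in $U$, and it is trivial otherwise.

Let $x$ and $y$ be legal in $W$. Since $(W_x)_y\subseteq W_y$, we have
$$v(W_x)<v((W_x)_y)+2\leq v(W_y)+2.$$
Hence (C3) applies. The game $\game{W}$ is a number that satisfies (i), and it is positive because it exceeds the value of an option.

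For (ii), let $U\subsetneq W$. A vertex $x$ that is legal in $U$ is legal in $W$, and then $v(U_x)\leq v(W_x)<v(W)$. If $x$ is legal in $W$, then $v(W_x)+2\geq v(U_x)+2>v(U)$. By (C1), we get $v(U)\leq v(W)$.

For (iii), each legal vertex of $W$ is legal in exactly one of $U$ and $U'$, and leaves the other unchanged. By induction, $\game{W}$ and $\game{U}+\game{U'}$ have equal options, so they are equal.
\end{proof}

Property (ii) is the counterpart of the Continuation Principle of \cite{KWZ}. The next criterion will be our tool to bound values from below.

\begin{proposition}\label{prop:criterion}
Let $k\geq0$ be an integer and $\varepsilon\in\{1,\frac12,\frac14\}$. If some option of $W$ has value at least $k$, and every option of $W$ has value greater than $k+\varepsilon-2$, then $v(W)\geq k+\varepsilon$.
\end{proposition}

\begin{proof}
In the form given by (C2), the only Left option of $k+\varepsilon$ is $k$, and $v(W)>k$ by Theorem~\ref{thm:value}(i). Every Right option of $\game{W}$ is greater than $k+\varepsilon$. The result follows from (C1).
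\end{proof}

We now relate the value to the length of the game.

\begin{theorem}\label{thm:length}
For any position $W$ of any graph, $\gamma(W)\geq\lfloor v(W)\rfloor$ and $\gamma'(W)\geq\lceil v(W)\rceil$. Both are equalities if $\gamma(U)\leq\gamma'(U)$ for all $U\subseteq W$.
\end{theorem}

\begin{proof}
We use induction on $|W|$. Let $W\neq\emptyset$ and $v=v(W)$. Let $m$ and $M$ be the smallest and the largest value of an option, so that $M<v<m+2$.

As $m>\lfloor v\rfloor-2$, we have $\gamma(W)\geq1+\lceil m\rceil\geq\lfloor v\rfloor$. Next, let $k=\lceil v\rceil-1$, so that $0\leq k<v$. If $M<k$, then $k$ lies in the interval $(M,m+2)$ and is simpler than $v$, which is impossible. Thus $M\geq k$ and $\gamma'(W)\geq1+\lfloor M\rfloor\geq\lceil v\rceil$.

Assume now that $\gamma(U)\leq\gamma'(U)$ for all $U\subseteq W$. By induction, $\gamma(W)=1+\lceil m\rceil$ and $\gamma'(W)=1+\lfloor M\rfloor$, hence $\lceil m\rceil\leq\lfloor M\rfloor$. From $v>M$, we get $\gamma'(W)\leq\lceil v\rceil$. If $\lceil m\rceil<\lfloor M\rfloor$, then $\gamma(W)\leq\lfloor M\rfloor\leq\lfloor v\rfloor$. Otherwise, the integer $\lfloor M\rfloor+1$ lies in $(M,m+2)$. Then $v$ is an integer greater than $M$, so $v\geq\lfloor M\rfloor+1=\gamma(W)$.
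\end{proof}

Kinnersley, West and Zamani \cite{KWZ} proved that $\gamma(U)\leq\gamma'(U)$ for every position $U$ of a forest. Writing $v(T)$ for the value of the vertex set of $T$, we obtain an exact formula for unions of trees.

\begin{corollary}
If $F$ is a forest with components $T_1,\ldots,T_k$, then
$$\gamma_g(F)=\Big\lfloor\sum_{i=1}^k v(T_i)\Big\rfloor\qquad\text{and}\qquad\gamma'_g(F)=\Big\lceil\sum_{i=1}^k v(T_i)\Big\rceil.$$
\end{corollary}

For example, the options of the path $P_3$ have values $0$ and $1$. Thus $v(P_3)=\frac32$, and the game lasts $\lfloor3k/2\rfloor$ moves on $k$ copies of $P_3$ when Dominator starts.

\section{Minimum degree two}

\begin{definition}
An {\em arm} is made of a cycle $a_1a_2a_3a_4a_5$ and a vertex $u$ adjacent to $a_1$. The graph $F_q$ consists of $q$ disjoint arms and a {\em center} $c$ adjacent to the vertex $u$ of each arm.

The graph $G_k$ is the disjoint union of $k$ copies of $F_3$. The graph $H_k$ is obtained from $k$ copies of $F_4$ by choosing a {\em root arm} in each copy, whose vertex $u$ is called the {\em root}, and by adding a path through the $k$ roots. The other arms, and all those of $G_k$, are {\em ordinary}.
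\end{definition}

Figure~\ref{fig:F3} shows $F_3$. Both $G_k$ and $H_k$ are planar with minimum degree two. The first is subcubic and the second is connected. Joining gadgets through vertices that may be considered as already dominated is a usual device in the study of the $3/5$ bound (see \cite{BKKR}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[noeud,label=above:$c$] (c) at (0,0) {};
\foreach \i/\x in {1/-3.4,2/0,3/3.4}{
  \node[noeud] (u\i) at (\x,-0.9) {};
  \foreach \j/\t in {1/90,2/162,3/234,4/306,5/18}{
    \path (\x,-2.5) ++(\t:0.8) node[noeud] (a\i\j) {};
  }
  \draw (c)--(u\i)--(a\i1)--(a\i2)--(a\i3)--(a\i4)--(a\i5)--(a\i1);
}
\node[left=2pt] at (u1) {$u$};
\node[above left] at (a11) {$a_1$};
\node[left=2pt] at (a12) {$a_2$};
\node[left=2pt] at (a13) {$a_3$};
\node[right=2pt] at (a14) {$a_4$};
\node[right=2pt] at (a15) {$a_5$};
\end{tikzpicture}
\caption{The graph $F_3$, which has $19$ vertices and value at least $10$.}
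\label{fig:F3}
\end{figure}

The idea is that each arm lasts three moves, which is half of its order, and that the center is worth a whole move although it is a single vertex. The natural move for Dominator is $a_1$, which dominates four vertices. But Staller can then play $u$ to dominate only $c$, and threatens to play $c$ to dominate only some of the other vertices $u$. With three arms, Dominator cannot avoid losing a move. \\

In the next three lemmas, we fix one copy of $F_3$ in $G_k$, or of $F_4$ in $H_k$. All positions are contained in this copy and do not contain its root. In particular, only vertices of this copy can be legal. We will use Theorem~\ref{thm:value}(ii) and (iii) without further mention, together with the following observation. If $S$ is a subset of the cycle of an arm and $U$ is a position that avoids this arm, then $S$ and $U$ are separated unless $a_1\in S$ and $c\in U$.

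\begin{lemma}\label{lem:cycle}
In any arm, a single vertex has value $1$, two consecutive vertices of the cycle have value $\frac32$, the set $\{a_2,a_3,a_4,a_5\}$ has value at least $2$, and the whole cycle has value at least $3$.
\end{lemma}

\begin{proof}
The only option of a single vertex is empty, so its value is the simplest number in $(0,2)$. The options of two consecutive vertices have values $0$ and $1$, and the simplest number in $(1,2)$ is $\frac32$. Every option of $\{a_2,a_3,a_4,a_5\}$ is nonempty, so Proposition~\ref{prop:criterion} applies with $k=\varepsilon=1$. In the whole cycle, playing $u$ leaves $\{a_2,a_3,a_4,a_5\}$, and any other move leaves two consecutive vertices. Hence Proposition~\ref{prop:criterion} applies with $k=2$ and $\varepsilon=1$.
\end{proof}

An ordinary arm is {\em long} if its six vertices are white, and {\em short} if its white vertices are exactly $u$ and $a_1$. Its {\em weight} is $3$ in the first case and $1$ in the second. After a move on $c$, what remains of such an arm is its cycle or the vertex $a_1$, and has value at least the weight of the arm. We first treat the case where the center is dominated.

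\begin{lemma}\label{lem:blue}
Let $W$ consist of the white vertices of $q\leq3$ long or short arms, of total weight $s$. Then $v(W)\geq s+\beta_q$, where $\beta_0=0$, $\beta_1=\frac14$ and $\beta_2=\beta_3=\frac12$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. For $q\geq1$, the vertex $c$ is legal and $v(W_c)\geq s$. Any other legal vertex $x$ belongs to one of the $q$ arms, and playing it leaves the other arms untouched.

If this arm is short, then $v(W_x)\geq s-1+\beta_{q-1}$. If it is long, two consecutive vertices of its cycle remain white, and $v(W_x)\geq\frac32+(s-3)+\beta_{q-1}$. Since $\beta_{q-1}+\frac12>\beta_q$, every option has value greater than $s+\beta_q-2$. We conclude by Proposition~\ref{prop:criterion}, with $k=s$ and $\varepsilon=\beta_q$.
\end{proof}

\begin{lemma}\label{lem:white}
Let $W$ consist of $c$, of the white vertices of three long or short arms of total weight $s$, and possibly of the whole cycle of the root arm. Let $t=s+3$ if this cycle is in $W$, and $t=s$ otherwise. Then $v(W)\geq t+1$.
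\end{lemma}

\begin{proof}
We use induction on $|W|$. We have $v(W_c)\geq t$. By Proposition~\ref{prop:criterion}, it suffices to show that $v(W_x)>t-1$ for every other legal vertex $x$.

Assume first that $x$ is in an ordinary arm $A$, of weight $w$. Let $U=W\setminus(A\cup\{c\})$. Then $U\subseteq W_x$, and Lemmas~\ref{lem:cycle} and~\ref{lem:blue} give $v(U)\geq t-w+\frac12$. If $A$ is short, we are done. If $A$ is long, then $v(U)\geq t-\frac52$ and there are three cases.

\begin{itemize}
\item If $x=u$, then $a_2,\ldots,a_5$ remain white, so $v(W_x)\geq2+v(U)>t-1$.
\item If $x\in\{a_1,a_2,a_5\}$, the white part of the cycle of $A$ is a pair $S$ of consecutive vertices, with $a_1\notin S$. In the position $S\cup U\cup\{c\}\subseteq W_x$, playing $u$ dominates only $c$. By Theorem~\ref{thm:value}(i),
$$v(W_x)\geq v(S\cup U\cup\{c\})>v(S\cup U)\geq\tfrac32+t-\tfrac52=t-1.$$
\item If $x\in\{a_3,a_4\}$, say $x=a_3$, the white vertices of $A$ are $u$, $a_1$ and $a_5$. Playing $a_4$ then dominates only $a_5$ and makes $A$ short. By induction, this option of $W_x$ has value at least $(t-2)+1$. Thus $v(W_x)>t-1$.
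\end{itemize}

Assume now that $x$ is in the root arm. If $x$ is the root, Lemma~\ref{lem:blue} gives $v(W_x)\geq s+\frac12$ when $t=s$, and $v(W_x)\geq s+\frac12+2$ when $t=s+3$. Both bounds exceed $t-1$. Otherwise $x$ is on the cycle and $t=s+3$. Let $W'$ be obtained from $W$ by removing this cycle. By induction, $v(W')\geq s+1=t-2$.

\begin{itemize}
\item If $x\in\{a_1,a_2,a_5\}$, the two white vertices left on the cycle are consecutive and differ from $a_1$. Thus $v(W_x)=\frac32+v(W')>t-1$.
\item If $x\in\{a_3,a_4\}$, say $x=a_3$, then $W_x=W'\cup\{a_1,a_5\}$. Playing $a_2$ dominates only $a_1$, so $v(W_x)>v(W'\cup\{a_5\})=v(W')+1\geq t-1$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:counter}
For every $k\geq1$, the graph $G_k$ has $19k$ vertices and $\gamma_g(G_k)\geq10k$, and the graph $H_k$ has $25k$ vertices and $\gamma_g(H_k)\geq13k$. In particular, for $k\geq2$, both graphs have minimum degree two and a game domination number greater than $\lceil n/2\rceil$.
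\end{theorem}

\begin{proof}
By Lemma~\ref{lem:white} with $t=9$, each component of $G_k$ has value at least $10$. The components are separated, so the vertex set of $G_k$ has value at least $10k$.

In $H_k$, remove the roots from the set of white vertices, which cannot increase the value. What remains is a union of $k$ pairwise separated positions, each of value at least $13$ by Lemma~\ref{lem:white} with $t=12$. Thus the vertex set of $H_k$ has value at least $13k$.

The two bounds follow from Theorem~\ref{thm:length}. They exceed $n/2$ by $k/2$, which is at least $1$ when $k\geq2$.
\end{proof}

\begin{remark}
The vertices of $F_q$ can be partitioned into edges and one cycle: take the edge $cu$ and the cycle of one arm, and a perfect matching of each other arm. Such a partition ensures that Dominator wins the Maker-Breaker domination game, whoever starts \cite{BDGLP}. On $G_k$ and $H_k$, he therefore wins that game in at most $\lceil n/2\rceil$ moves, which is less than $\gamma_g$ by a linear term.
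\end{remark}

\section{Minimum degree four}

In this section, $G$ is a connected graph of minimum degree at least four. We follow the weighting method of Bujt\'as \cite{B}. The additional ingredients are a matching argument for the end of the game, and a choice of moves that anticipates the best replies of Staller.

In a position $W$, let $d(x)$ be the number of white neighbors of a vertex $x$. A white vertex has weight $96$. A dominated vertex $x$ has weight $b_{d(x)}$, where
$$b_0=0,\quad b_1=24,\quad b_2=36,\quad b_3=44,\quad b_4=51,\quad b_j=55\ \text{ for } j\geq5.$$
Let $\Phi$ be the total weight. It is equal to $96n$ at the beginning, so our goal is to make it decrease by $192$ per move on average.

A dominated vertex $x$ is a {\em pendant} if $d(x)=1$ and a {\em link} if $d(x)=2$. Let $\Delta$ and $B$ be the maximum of $d$ over the white vertices and over the dominated vertices respectively, with $\max\emptyset=0$. A position is an {\em endgame} if $\Delta\leq1$ and $B\leq2$. Note that a white vertex $y$ has at least $4-d(y)$ dominated neighbors.

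\subsection{Endgames}

We use the Gallai--Edmonds theorem \cite{LP} in the following form. Every graph $\Gamma$ has a vertex set $A$ such that each odd component of $\Gamma-A$ is factor-critical, and each maximum matching of $\Gamma$ consists of a perfect matching of every even component, a matching of all but one of the vertices of every odd component, and edges matching the vertices of $A$ into distinct odd components.

\begin{lemma}\label{lem:endgame}
If $W$ is an endgame, then $\gamma(W)\leq\Phi/192$.
\end{lemma}

\begin{proof}
In an endgame, every move dominates one or two vertices and leads to an endgame. Let $\Gamma$ be the graph on $W$ in which two vertices are adjacent if a single move dominates both. Consider a family of $p$ edges and $t$ triangles of $\Gamma$ that are pairwise vertex-disjoint, and let $\mu=|W|-t-p/2$.

We first show by induction on $|W|$ that $\gamma(W)\leq\lfloor\mu\rfloor$ and $\gamma'(W)\leq\lceil\mu\rceil$. Deleting a vertex lowers $t+p/2$ by at most $\frac12$, since a triangle becomes an edge. Hence every move lowers $\mu$ by at least $\frac12$, and $\gamma'(W)\leq1+\lfloor\mu-\frac12\rfloor=\lceil\mu\rceil$. If $p>0$, Dominator dominates an edge of the family, and $\gamma(W)\leq1+\lceil\mu-\frac32\rceil=\lfloor\mu\rfloor$. If $p=0$, then $\mu$ is an integer. He lowers it by at least $1$ by dominating two vertices of a triangle, or by any move if $t=0$. Thus $\gamma(W)\leq\mu$.

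Let $P$ and $L$ be the numbers of pendants and links, so that $\Phi=96|W|+24P+36L$. It remains to find a family with $192\mu\leq\Phi$, that is,
\begin{equation}\label{eq:charge}
16\,(|W|-2t-p)\leq4P+6L.
\end{equation}
In other words, each edge, each triangle and each uncovered vertex costs $16$, while each pendant provides $4$ and each link provides $6$.

The edges of $G$ between white vertices form a matching of $\Gamma$. Using augmenting paths, turn it into a maximum matching $M$. Then every vertex $y$ missed by $M$ has $d(y)=0$. Let $A$ be given by the Gallai--Edmonds theorem. Our family is $M$, except that each component of $\Gamma-A$ of order three that contains a missed vertex is taken as a triangle. This is possible since such a component is factor-critical.

Call a vertex {\em lonely} if it forms a component of $\Gamma-A$ by itself. Each pendant gives $4$ to its white neighbor. If a link has a lonely neighbor, it gives $4$ to it and $2$ to its other white neighbor, which lies in $A$. Any other link gives $3$ to each of its two white neighbors. A white vertex $y$ has at least three dominated neighbors, and at least four if $d(y)=0$. Therefore:
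\begin{itemize}
\item a vertex of $A$ receives at least $6$;
\item a lonely vertex receives at least $12$, and at least $16$ if it is missed by $M$;
\item any other vertex receives at least $9$, and at least $12$ if it is missed by $M$.
\end{itemize}

Now let $K$ be a component of $\Gamma-A$. If $K$ is even, it costs $8|K|$ and receives at least $9|K|$. If $K$ is matched to a vertex of $A$, they cost $8|K|+8$ together. They receive at least $18$ if $|K|=1$, and at least $9|K|+6$ if $|K|\geq3$. Otherwise, $K$ contains a missed vertex. If $|K|\in\{1,3\}$, it costs $16$ and receives at least $16$. If $|K|\geq5$, it costs $8|K|+8$ and receives at least $9|K|+3$. All the costs are covered, which proves \eqref{eq:charge}.
\end{proof}

\subsection{Greedy strategy}

The {\em gain} of a move is the decrease of $\Phi$ that it causes. It has two parts. First, each newly dominated vertex loses some weight. Second, each edge between a newly dominated vertex and a previously dominated vertex $z$ lowers $d(z)$ by one. We say that this edge is {\em cut}. Treating the cut edges one at a time, each of them yields one of the differences
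$$b_1-b_0=24,\quad b_2-b_1=12,\quad b_3-b_2=8,\quad b_4-b_3=7,\quad b_5-b_4=4,$$
or $0$. In particular, a cut edge yields at least $8$, $7$ or $4$ when $B$ is at most $3$, $4$ or $5$ respectively.

\begin{lemma}\label{lem:round}
If $W$ is not an endgame, Dominator has a move of gain at least $192$ such that this move and any reply of Staller have a total gain of at least $384$ if $W\neq V$, and at least $380$ if $W=V$.
\end{lemma}

\begin{proof}
Throughout the proof, $\Delta$ and $B$ refer to $W$. After Dominator's move, $d$ is at most $\Delta$ on white vertices and at most $\max(B,\Delta)$ on dominated ones. Let $\eta\in[0,8]$ be a lower bound on the yield of a cut edge during both moves. One can always take $\eta=0$.

We first bound the gain of Staller. If she plays a pendant whose white neighbor $y$ has $d(y)=j$, she gains at least $24+(96-b_j)+\max(3-j,0)\,\eta$. This is at least $g_j$, where
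$$g_0=g_1=96+2\eta,\quad g_2=84+\eta,\quad g_3=76,\quad g_4=69,\quad g_j=65\ \text{ for } j\geq5.$$
Her other moves gain at least $g_1$. Indeed, a white vertex gains at least $96+\min(41,4\eta)$, and a dominated vertex with $d\geq2$ gains at least $36+2\cdot41$. Hence she always gains at least $g_\Delta$. For $\Delta\geq2$, she even gains at least $g_{\Delta-1}$, unless she plays a pendant whose white neighbor has $d=\Delta$. We call such a reply {\em special}.

If Dominator plays a white vertex with $d=\Delta\geq1$, he gains at least $96+\Delta(96-b_{\Delta-1})$, plus the yield of at least $(\Delta+1)(4-\Delta)$ cut edges. If he plays a dominated vertex with $d=B$, he gains at least $b_B+B(96-b_\Delta)$, plus the yield of at least $B(3-\Delta)$ cut edges that are not incident to this vertex. This settles the cases of Table~\ref{tab:easy}, where every total is at least $384$.

\begin{table}[ht]
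\centering
\begin{tabular}{|l||l|l|c|}
\hline
Case & Dominator plays & His gain & Her gain\\ \hline\hline
$\Delta\geq6$ & white & $96+6\cdot41=342$ & $65$\\ \hline
$\Delta=5$ & white & $96+5\cdot45=321$ & $65$\\ \hline
$\Delta=4$, $B\geq6$ & dominated & $55+6\cdot45=325$ & $69$\\ \hline
$\Delta=3$, $B\geq5$ & dominated & $55+5\cdot52=315$ & $76$\\ \hline
$\Delta=2$, $B\geq5$ & dominated & $55+5\cdot60=355$ & $84$\\ \hline
$\Delta=2$, $B=4$ & dominated & $51+4\cdot60+4\cdot7=319$ & $84$\\ \hline
$\Delta\leq1$, $B\geq4$ & dominated & $51+4\cdot72=339$ & $96$\\ \hline
$\Delta\leq1$, $B=3$ & dominated & $44+3\cdot72+6\cdot8=308$ & $96$\\ \hline
\end{tabular}
\caption{Lower bounds on the gains in the first cases of Lemma~\ref{lem:round}.}
\label{tab:easy}
\end{table}

It remains to consider $\Delta\in\{2,3,4\}$ with $B\leq\Delta+1$. We can then take $\eta=8$, $7$ and $4$ respectively. Dominator plays a white vertex $x$ with $d(x)=\Delta$. If possible, he chooses it adjacent to a pendant. Otherwise, he chooses it as close as possible to the set of dominated vertices, or arbitrarily if $W=V$. This choice has two consequences.

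First, if $\Delta=4$ and $W\neq V$, his move cuts at least one edge. This is clear if $x$ is within distance two of a dominated vertex. Otherwise, since $G$ is connected, we can consider the neighbor $y$ of $x$ on a shortest path to the dominated vertices. The vertex $y$ is white and has no dominated neighbor, so $d(y)=4$. This contradicts the choice of $x$.

Second, if Staller has a special reply, then one of the edges cut by Dominator yields at least $12$. Indeed, let $z$ be this reply and $y$ its white neighbor. As we still have $d(y)=\Delta$, no neighbor of $y$ has been newly dominated, so $z$ was already dominated in $W$. If $z$ was a pendant in $W$, then $x$ was chosen adjacent to a pendant, and the corresponding edge yields $24$. If not, $d(z)$ has dropped to $1$, and the last edge cut at $z$ yields $12$.

For $W\neq V$, the total gain is thus at least as follows, where the last term of each sum is the gain of Staller:
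$$\begin{array}{c|l|l}
 & \text{reply not special} & \text{special reply}\\ \hline
\Delta=4 & 304+4+76=384 & 304+12+69=385\\
\Delta=3 & 276+4\cdot7+91=395 & 276+12+3\cdot7+76=385\\
\Delta=2 & 240+6\cdot8+112=400 & 240+12+5\cdot8+92=384
\end{array}$$
If $W=V$, then $\Delta=4$ and no edge is cut by Dominator. There is no special reply, and the total is at least $304+76=380$. In every case, Dominator's own gain exceeds $192$.
\end{proof}

\begin{theorem}\label{thm:four}
If $G$ is a connected graph of order $n$ and minimum degree at least four, then $\gamma_g(G)\leq n/2$.
\end{theorem}

\begin{proof}
Dominator follows Lemma~\ref{lem:round} until the game is over or he has to move in an endgame. If $r$ moves have been played by then, $\Phi$ has decreased by at least $192r-4$. By Lemma~\ref{lem:endgame}, he can finish the game within $\Phi/192$ further moves. Altogether, $\gamma_g(G)\leq(96n+4)/192<(n+1)/2$, and $\gamma_g(G)$ is an integer.
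\end{proof}

\section{Conclusion and perspectives}

We have shown that the bound $\gamma_g(G)\leq\lceil n/2\rceil$ fails for connected graphs of minimum degree two, and holds for connected graphs of minimum degree at least four. The case of minimum degree three is left open. For minimum degree two, Theorem~\ref{thm:counter} and \cite{PV} place the optimal asymptotic ratio between $10/19$ and $10/17$, and its exact value is unknown.

Our counterexamples rely on having many pendant cycles, so they are not $2$-connected and have no Hamiltonian path. It would be interesting to know whether the bound holds for $2$-connected graphs, and whether the value can help to decide Rall's conjecture.

Finally, the Maker-Breaker domination game is solved in polynomial time on trees \cite{DGPR}. The value reduces the standard game on a forest to one number per tree, but we do not know the complexity of computing this number.

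\end{document}
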